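# Approximately central projections in noncommutative orbifolds: cutdown formula, classification and range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walters computed the Connes–Chern character of cutdowns by one approximately central Powers–Rieffel projection in the flip orbifold of an irrational rotation algebra. We prove a cutdown formula for all invariant approximately central projections in simple noncommutative tori of any dimension. For every finite linear symmetry group we classify these projections and determine the range of the invariant. The range is made explicit for the flip in all dimensions and for all four two-dimensional orbifolds. Two questions of Walters are answered negatively, and in each case we give the exact criterion.

## 1. Introduction

### Setting

Let $\Theta$ be a real skew-symmetric $d\times d$ matrix, $d\ge2$. The noncommutative torus $A_\Theta$ is generated by unitaries $W_x$ ($x\in\mathbb Z^d$) with
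$$W_xW_y=e^{\pi i\langle x,\Theta y\rangle}W_{x+y}.$$
We assume that $A_\Theta$ is simple. We write $\tau$ for its trace and $A_\Theta^\infty$ for its smooth subalgebra. A finite group $G\subset GL_d(\mathbb Z)$ with $g^T\Theta g=\Theta$ acts by $\alpha_g(W_x)=W_{gx}$. The fixed point algebra $A_\Theta^G$ is the *orbifold*.

For $d=2$ we get the rotation algebra $A_\theta$, with $W_{(m,n)}=e^{\pi i\theta mn}U^mV^n$. The nontrivial groups are then cyclic of order $2,3,4,6$, generated by the flip, cubic, Fourier and hexic transforms.

An *AC projection* in a C\*-algebra $A$ is a sequence $e=(e_n)$ of projections with $\|[e_n,a]\|\to0$ for all $a\in A$. Sequences are always taken modulo finitely many terms. We call $e$ *invariant* if $e_n\in A^G$. For invariant $e,f$, write $e\sim_Gf$ if there are partial isometries $v_n\in A^G$, approximately central in $A$, with $v_n^*v_n=e_n$ and $v_nv_n^*=f_n$. Write $e\precsim_Gf$ if instead $v_nv_n^*\le f_n$. The same definitions for the algebra $A^G$ and the trivial group give the weaker relations of *central (sub)equivalence in the orbifold*.

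Let $\chi$ be the characteristic function of $[\frac12,\infty)$. Since $K_0(A_\Theta^G)$ is finitely generated, an AC projection $e$ of the orbifold determines *cutdown maps* $T_n^e\in\operatorname{End}K_0(A_\Theta^G)$. They satisfy $T_n^e[P]=[\chi(e_nPe_n)]$ for each projection $P$ and all large $n$.

### Previous results

Kishimoto [Ki, Theorem 2.1, Remark 2.9] showed that, without a group action, K-theoretic cutdown data determine an AC projection up to central equivalence. This applies to $A_\theta$ and its orbifolds. Matui [M, §3] and Lin [L3, Proposition 5.4] gave sufficient conditions for central subequivalence.

The main theorem of Walters [W1, Theorem 1.4] treats the flip on $A_\theta$ and one Powers–Rieffel sequence $e$, built from convergents satisfying $\frac12<q'(q\theta-p)<\frac45$. It shows that the four unbounded traces of $\chi(ePe)$ are obtained from those of $P$ by an explicit matrix of rank two, and it computes the canonical trace. The paper [W2] studies modular images of AC projections. The Fourier case is announced in [W1] as work in progress. Two questions are left open in the introduction of [W1]:

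1. Is an AC projection of the flip orbifold also AC in $A_\theta$?
2. If $[\chi(eP_je)]<[\chi(fP_jf)]$ for his six basis projections $P_j$, is $e$ centrally subequivalent to $f$?

Recently Gardella [Ga] classified strongly outer actions on stably finite classifiable C\*-algebras, using existence and uniqueness theorems for unital cocycle morphisms into sequence algebras. Theorem 4.2 below is of the same kind. We need equivariant maps into varying corners whose traces may tend to zero, together with a computation of the invariant. Our proof is independent of [Ga] and follows the method of Lin [L2] and Dadarlat–Eilers [DE2].

### New results

Let $g\in G$ have order $k$ and satisfy $\det(1-g)\ne0$. For $d=2$ this holds for every $g\neq1$. Choose a set $C\ni0$ of representatives for $\mathbb Z^d/(1-g)\mathbb Z^d$.

The maps $a\mapsto\alpha_g(W_y)aW_y^*$ form an action of $\mathbb Z^d$. It permutes the lines $\mathbb CW_x$ freely, with orbits indexed by $C$. So there are unique continuous functionals $\phi_c$ on $A_\Theta^\infty$ with
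$$\phi_c(aa')=\phi_c(\alpha_g(a')a),\qquad \phi_c(W_b)=\delta_{bc}\qquad(b,c\in C).$$
For the flip on $A_\theta$ and $C=\{0,1\}^2$, these are Walters' unbounded traces $\phi_{jk}$.

Put $\mathcal N(a)=a\,\alpha_g^{-1}(a)\cdots\alpha_g^{-(k-1)}(a)$. Since $\sum_{j<k}g^{-j}=0$, the element $\mathcal N(W_c)$ is a scalar $\mu_c$.

**Theorem A (cutdown formula).** *Let $e$ be any $\alpha_g$-invariant AC projection in $A_\Theta$ with smooth terms. For large $n$ define, by holomorphic functional calculus in $e_nA_\Theta e_n$,*
$$v_{c,n}=\big(\bar\mu_c\,\mathcal N(e_nW_ce_n)\big)^{-1/k}\,e_nW_ce_n .$$
*Then for every smooth $\alpha_g$-invariant projection $P$, every $b\in C$ and all large $n$,*
$$\phi_b\big(\chi(e_nPe_n)\big)=\sum_{c\in C}\phi_b(v_{c,n})\,\phi_c(P).$$

Smoothness of $e$ can always be arranged by a small perturbation. For the flip, $v_{c,n}$ is the polar part of $e_nW_ce_n$. We call $\mathsf a_n=(\phi_b(v_{c,n}))_{b,c}$ the *coefficient matrix* of $e$. Walters' formula is the evaluation of this matrix for his sequence.

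The classification holds under the following hypothesis.

**(H)** $A$ is a unital, separable, simple, nuclear, infinite-dimensional C\*-algebra with tracial rank zero and a unique tracial state $\tau$. The finite group $G$ acts with the tracial Rokhlin property. The algebra $A$ is $KK^G$-equivalent to $C(X)$ for a finite $G$-CW complex $X$.

By Section 2, all the pairs $(A_\Theta,G)$ satisfy (H). Put
$$E=KK^G(A,A),\qquad E_\infty=\textstyle\prod_nE\big/\bigoplus_nE .$$
For $\kappa=(\kappa_n)\in E_\infty$, write $\kappa\ge0$ if, along the indices with $\kappa_n\neq0$, eventually $\tau(\kappa_n[1])>0$ and
$$\frac{\tau(\kappa_nx)}{\tau(\kappa_n[1])}\longrightarrow\tau(x)\qquad\text{for all }x\in K_0(A).\tag{1}$$
In particular, $0\le\kappa\le1$ whenever $\tau\circ\kappa_n\to\lambda\tau$ with $0<\lambda<1$.

**Theorem B (classification and range).** *Assume (H). Each invariant AC projection $e$ has a class $\kappa(e)\in E_\infty$, which acts on $K_0^G(A)=K_0(A^G)$ by the cutdown maps. Moreover:*

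1. *$e\sim_Gf$ if and only if $\kappa(e)=\kappa(f)$.*
2. *$e\precsim_Gf$ if and only if $\kappa(e)\le\kappa(f)$.*
3. *The classes that occur are exactly those with $0\le\kappa\le1$.*

For the flip, take $C=\{0,1\}^d$ and identify it with the set of subsets of $\{1,\dots,d\}$. Define a $2^d\times2^d$ matrix $\mathsf B$ by
$$\mathsf B_{cI}=(-1)^{|c|}\,2^{-\lfloor|I|/2\rfloor}\ \text{ if }c\subset I,\qquad \mathsf B_{cI}=0\ \text{ otherwise},$$
listing the columns with $|I|$ even first. Let $\mathcal R_d$ be the ring of matrices
$$\mathsf a=\mathsf B\begin{pmatrix}p&2q\\ r&s\end{pmatrix}\mathsf B^{-1},\qquad p,q,r,s\in M_{2^{d-1}}(\mathbb Z).\tag{2}$$

**Theorem C (the flip).** *Let $A=A_\Theta$ and $G=\{\pm1\}$.*

1. *The sequences of coefficient matrices of invariant AC projections are exactly the sequences in $\mathcal R_d$. Each occurs with any prescribed value of $\lim\tau(e_n)$ in $(0,1)$.*
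2. *The ring $E$ consists of the triples $(\mathsf a,M_0,M_1)$, where $\mathsf a$ is as in (2) and $M_0,M_1$ are integer matrices with $M_0\equiv p$ and $M_1\equiv s\pmod 2$. Here $\mathsf a$ is the action on the unbounded traces, and $M_i$ is the action on $K_i(A)$ in a suitable basis.*
3. *The ring $\mathcal R_2$ consists of the matrices that map each of the following lattices into itself:*
$$D_4=\{x\in\mathbb Z^4:\textstyle\sum x_i\text{ even}\},\qquad D_4^*=\mathbb Z^4+\mathbb Z(\tfrac12,\tfrac12,\tfrac12,\tfrac12).$$

In the notation of [W1], the K-matrices of invariant AC projections of $A_\theta$ are therefore exactly the matrices $\mathsf aK(1)$ with $\mathsf a\in\mathcal R_2$.

Now let $d=2$, $G=\mathbb Z_k$ and $L=K_0(A_\theta^G)=K_0(A_\theta\rtimes G)$. Let $t\in\operatorname{Aut}L$ be induced by a generator of the dual action. Call a sequence $(T_n)$ in $\operatorname{End}L$ *admissible* if each $x\in L_+$ satisfies $0\le T_nx\le x$ for all large $n$.

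**Theorem D (the four planar orbifolds).** *Let $k\in\{2,3,4,6\}$.*

1. *The cutdown sequences of AC projections of $A_\theta^G$ are exactly the admissible sequences. Those of invariant AC projections of $A_\theta$ are exactly the admissible sequences that commute with $t$.*
2. *An AC projection of the orbifold is centrally equivalent to one that is AC in $A_\theta$ if and only if its cutdown maps eventually commute with $t$. There are AC projections for which this fails.*
3. *In the orbifold, $e$ is centrally subequivalent to $f$ if and only if each $x\in L_+$ satisfies $T^e_nx\le T_n^fx$ for large $n$. No finite test suffices. Given nonzero projections $P_1,\dots,P_m\in A_\theta^G$, there are invariant AC projections $e,f$ of $A_\theta$ with $T_n^e[P_j]<T_n^f[P_j]$ for all $j$ and large $n$, such that $e$ is not centrally subequivalent to $f$ in the orbifold.*
4. *In all four cases $E\cong\mathbb Z^{24}$. The kernel of $E\to\operatorname{End}L$ has rank $4,2,3,6$ for $k=2,3,4,6$ respectively. If an invariant AC projection $e$ has $e_n\ne0,1$ infinitely often, then uncountably many $\sim_G$-classes share its cutdown maps.*

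Parts 2 and 3 answer Walters' two questions.

## 2. Preliminaries

We use the standard properties of $KK^G$ for finite $G$ [Ka]. These include Bott periodicity, Poincaré duality, and $KK^G_*(C(G/H),D)=K_*^H(D)=K_*(D\rtimes H)$. We also use the transfer $KK_*(A,D)\to KK_*^G(A,D)$. The transfer of $y$ has underlying class $\sum_gg\cdot y$. For nonseparable $D$, the group $KK^G(A,D)$ means the direct limit over separable invariant subalgebras of $D$.

We quote four results.

**(Q1)** A simple $A_\Theta$ has tracial rank zero and a unique trace [P2], and $G$ acts on it with the tracial Rokhlin property [ELPW, §5]. Under (H), each $A\rtimes H$ with $H\le G$ is simple, with tracial rank zero and a unique trace ([P1], [ELPW, §5]). It therefore has real rank zero and stable rank one, its $K_0$-group has dense trace range, and $\tau(p)<\tau(q)$ implies $p\precsim q$ for projections over it [L2]. In a unital algebra of real rank zero, each unitary in the identity component is joined to $1$ by a path of length at most $4$ [L1]. The four algebras $A_\theta^G$ are AF, with finitely generated free $K_0$-groups [ELPW].

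**(Q2)** For a finite abelian group $H$ acting on a compact manifold $X$,
$$K_H^0(X)\otimes\mathbb C\cong\bigoplus_{h\in H}\big(K^0(X^h)\otimes\mathbb C\big)^H .$$
A character of $H$ acts on the summand of $h$ by its value at $h$ [AS].

For representations on countably generated Hilbert modules, write $\pi\simeq\pi'$ if there is a norm-continuous path of unitaries $(U_s)_{s\ge0}$ such that $U_s\pi(a)U_s^*-\pi'(a)$ is always compact and tends to $0$.

**(Q3)** Let $A$ be unital, separable, simple and nuclear, and let $\gamma:A\to D$ be a unital homomorphism into a separable algebra. Then the infinite repeat $\Gamma_0=(\gamma\oplus0)^\infty$ satisfies $\pi\oplus\Gamma_0\simeq\Gamma_0$ for every representation $\pi$ on a countably generated Hilbert $D$-module. This is [DE2, Theorem 2.22] applied to the unitization. For the continuous paths see [DE1, §2] or [GS, §3].

**(Q4)** Let $\varphi,\psi:A\to D$ be equivariant homomorphisms of separable $G$-algebras with the same $KK^G$-class. Then there are a covariant representation $\pi$ and asymptotically invariant unitaries $u_m\in1+\text{compacts}$ with $u_m(\varphi\oplus\pi)u_m^*\to\psi\oplus\pi$ pointwise [GS]. As $G$ is finite, averaging and polar decomposition make the $u_m$ invariant.

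It remains to check the last condition in (H) for $A_\Theta$. The K-theoretic form of the next lemma is in [ELPW], and the argument is that of Tang–Yao [TY]. Let $\mathfrak A$ be generated by a central copy of $C[0,1]$ and unitaries $W_x$ with $W_xW_y=e^{\pi is\langle x,\Theta y\rangle}W_{x+y}$, where $s\in[0,1]$.

**Lemma 2.1.** *Each evaluation $\mathfrak A\to A_{s\Theta}$ is a $KK^G$-equivalence. Hence $A_\Theta$ is $KK^G$-equivalent to $C(\mathbb T^d)$.*

*Proof.* Let $\mathcal V=\mathbb R^d$ act by $W_x\mapsto e^{2\pi i\langle v,x\rangle}W_x$, and let $G$ act on $\mathcal V$ contragrediently. The Dirac element of $\mathcal V$ is invertible in $KK^{\mathcal V\rtimes G}$ [Ka, §5]. By partial descent [CE], this gives a natural $KK^G$-equivalence between $D\otimes\operatorname{Cliff}(\mathcal V)$ and $D\rtimes\mathcal V$ for separable $\mathcal V\rtimes G$-algebras $D$. So it suffices to treat the evaluations of $\mathfrak A\rtimes\mathcal V$.

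Let $u_v$ be the unitaries implementing $\mathcal V$. The multipliers $W_x'=W_xu_{s\Theta x/2}$ satisfy $W_x'W_y'=W_{x+y}'$ and $g(W_x')=W_{gx}'$. They have the same commutation relations with the $u_v$ as the $W_x$ do. Thus $\mathfrak A\rtimes\mathcal V\cong C([0,1],C(\mathbb T^d)\rtimes\mathcal V)$ equivariantly, and the evaluations are homotopy equivalences. ∎

## 3. Proof of Theorem A

Write $A=A_\Theta$; simplicity is not used in this section. Let $H=\langle g\rangle$. The crossed product $A\rtimes H$ is generated by $A$ and a unitary $w$ with $w^k=1$ and $w^*aw=\alpha_g(a)$. The formula
$$\hat\phi_c\Big(\sum_{j=0}^{k-1}a_jw^j\Big)=\phi_c(a_1)$$
defines a trace on $A^\infty\rtimes H$. This subalgebra is closed under holomorphic functional calculus, so $\hat\phi_c$ defines a functional on $K=K_0(A\rtimes H)\otimes\mathbb C$.

Let $\zeta=e^{2\pi i/k}$, and let $t$ be the operator on $K$ induced by the dual automorphism $w\mapsto\zeta w$. Then $\hat\phi_c\circ t=\zeta\hat\phi_c$. By Lemma 2.1, $K\cong K_H^0(\mathbb T^d)\otimes\mathbb C$, with $t$ acting as a faithful character. By (Q2), the $\zeta$-eigenspace $K_\zeta$ has dimension
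$$|(\mathbb T^d)^H|=|\det(1-g)|=|C|.$$

We have $(W_cw)^k=\mu_c$. For $\lambda^k=\mu_c$, let $p_{c,\lambda}=\frac1k\sum_{j<k}(\bar\lambda W_cw)^j$ be the corresponding spectral projection. Put
$$\xi_c=\sum_\lambda\lambda\,[p_{c,\lambda}]\in K .$$
The dual automorphism sends $p_{c,\lambda}$ to $p_{c,\bar\zeta\lambda}$, so $\xi_c\in K_\zeta$. Also $\hat\phi_b(\xi_c)=\hat\phi_b(W_cw)=\delta_{bc}$. Hence the $\xi_c$ form a basis of $K_\zeta$, dual to the $\hat\phi_c$. Every functional $F$ on $K$ with $F\circ t=\zeta F$ vanishes on the other eigenspaces, so
$$F=\sum_cF(\xi_c)\,\hat\phi_c.\tag{3}$$

The sequence $e$ is AC in $A\rtimes H$ and is fixed by the dual automorphism. Its cutdown maps $T_n$ on $K$ therefore commute with $t$ for large $n$. So (3) applies to $F=\hat\phi_b\circ T_n$.

To compute $F(\xi_c)$, put $y=e_nW_ce_nw$. Then $y^k=\mathcal N(e_nW_ce_n)$ commutes with $y$ and is at distance $o(1)$ from $\mu_ce_n$. Hence
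$$(v_{c,n}w)^k=\mu_ce_n,\qquad \|v_{c,n}w-y\|\to0 .$$
The elements $q_\lambda=\frac1k\sum_{j<k}(\bar\lambda v_{c,n}w)^j$, with zeroth power $e_n$, are thus smooth idempotents at distance $o(1)$ from $e_np_{c,\lambda}e_n$. So $[q_\lambda]=T_n[p_{c,\lambda}]$ for large $n$. Since $\sum_\lambda\lambda q_\lambda=v_{c,n}w$, we get $F(\xi_c)=\phi_b(v_{c,n})$.

Finally, let $p=\frac1k\sum_{j<k}w^j$. Then $\hat\phi_c(Pp)=\phi_c(P)/k$, and $T_n[Pp]=[\chi(e_nPe_n)p]$ for large $n$. Evaluating (3) at $[Pp]$ proves the theorem. ∎

## 4. Proof of Theorem B

Assume (H). Let $\mathcal H=\ell^2(G)\otimes\ell^2(\mathbb N)$ and $B=A\otimes\mathbb K(\mathcal H)$, with the diagonal action $\beta$. We write $\tau$ also for $\tau\otimes\operatorname{Tr}$. A rank-one projection onto an invariant vector embeds $A$ in $B$ as a corner.

We have $B^H\cong(A\rtimes H)\otimes\mathbb K$, so (Q1) applies to $B^H$. We identify $K_*^H(A)=K_*^H(B)=K_*(B^H)$. The trace of an equivariant class is that of its underlying class in $K_0(A)$.

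Put $Q=\ell^\infty(B)/c_0(B)$. A *morphism* is an equivariant homomorphism $\varphi:A\to Q$. We choose representing sequences so that the $p_n=\varphi_n(1)$ are invariant projections and $\varphi_n(a)\in p_nBp_n$. Write $\varphi\sim\psi$ if some $v\in Q^G$ satisfies $v^*v=\varphi(1)$ and $v\varphi(\cdot)v^*=\psi$.

Tensoring $\mathcal H$ with a nonzero finite-dimensional representation does not change it up to isomorphism. So direct sums of morphisms are defined up to equivalence. The same holds for
$$\gamma^{(N)}=\big(\gamma_n\otimes1_{\ell^2(G)}\otimes1_{N_n}\big)_n ,$$
where $\gamma$ is a morphism and $N=(N_n)$ is a sequence of positive integers.

### The invariant

**Lemma 4.1.**

*(a) There is an isomorphism $E_\infty\cong KK^G(A,Q)$, under which $\kappa$ sends $x\in K_*^H(A)$ to $(\kappa_nx)_n$.*

*(b) Let $r=(r_n)$ be a sequence of nonzero projections in $B^G$. Then $KK^G(A,rQr)\to KK^G(A,Q)$ is injective. Its image consists of the $\kappa$ with $\tau(\kappa_nx)=O(\tau(r_n))$ for each $x\in K_0(A)$.*

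*Proof.* For each $H\le G$, the coordinate maps give
$$\begin{aligned}
K_1^H\big(\textstyle\prod r_nBr_n\big)&=\textstyle\prod K_1^H(A),\\
K_0^H\big(\textstyle\prod r_nBr_n\big)&=\big\{(x_n)\in\textstyle\prod K_0^H(A):\tau(x_n)=O(\tau(r_n))\big\}.
\end{aligned}\tag{4}$$
To see this, apply (Q1) to the unital corners $(r_nBr_n)\rtimes H$ of $B\rtimes H$. The first line follows from stable rank one and the uniform bound on lengths of unitary paths. In the second line, cancellation gives injectivity. For the range, if $|\tau(x_n)|<m\tau(r_n)$, then comparison represents $x_n+m[r_n]$ by a projection of matrix size $2m$.

The algebra $\ell^\infty(B)$ is the closure of a directed union of such products. Hence $K_*^H(\ell^\infty(B))=\prod K_*^H(A)$. Passing to $Q$ or $rQr$ divides these groups by $\bigoplus K_*^H(A)$.

(a) The natural map $KK_*^G(Y,\ell^\infty(B))\to\prod KK_*^G(Y,B)$ is thus bijective for $Y=C(G/H)$. By induction over cells and the five lemma, it is bijective for $Y=C(X)$ with $X$ any finite $G$-CW complex. Its inverse induces a natural map
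$$\textstyle\prod KK_*^G(Y,B)\big/\bigoplus KK_*^G(Y,B)\to KK_*^G(Y,Q).$$
This map is bijective by the same induction. Now use (H).

(b) Let $Z$ be the suspended mapping cone of $rQr\to Q$. It gives an exact sequence
$$KK_1^G(A,Q)\to KK_1^G(A,Z)\to KK^G(A,rQr)\to KK^G(A,Q)\to KK^G(A,Z).$$
Let $\Omega$ be the vector space of real sequences modulo those that are $O(\tau(r_n))$. By (4) and density of the trace range, $K_1^H(Z)=0$ and $\tau$ identifies $K_0^H(Z)$ with $\Omega$, for every $H$. The restriction maps and the $G$-action on $\Omega$ are the identity.

It follows that the natural map
$$KK_i^G(Y,Z)\to\operatorname{Hom}(K_i(Y),\Omega)^G$$
is bijective for $Y=C(G/H)$. The functor $\operatorname{Hom}(-,\Omega)^G$ is exact, since $\Omega$ is a rational vector space. Induction over cells shows that the map is bijective for $Y=A$. The case $i=0$ gives the stated image.

For injectivity we show that the first arrow of the exact sequence is onto. Let $f\in\operatorname{Hom}(K_1(A),\Omega)^G$. The group $K_1(A)$ is finitely generated and $f$ kills its torsion. So $f/|G|$ lifts to a homomorphism $K_1(A)\to K_0(Q)$. By the UCT, this lift is induced by a class in $KK_1(A,Q)$. The transfer of that class maps to $f$. ∎

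**Theorem 4.2.** *The map $\varphi\mapsto[\varphi]$ is a bijection from equivalence classes of morphisms onto $\{\kappa\in E_\infty:\kappa\ge0\}$.*

We first check that $[\varphi]\ge0$. The isomorphism in Lemma 4.1(a) is compatible with restriction to subsets of $\mathbb N$. So $[\varphi]_n=0$ for almost all $n$ with $p_n=0$, and these indices may be discarded. Along any free ultrafilter on the remaining indices, the limit of $\tau(\varphi_n(\cdot))/\tau(p_n)$ is a tracial state on $A$. Hence
$$\tau(\varphi_n(a))/\tau(p_n)\to\tau(a)\qquad(a\in A).\tag{5}$$
This implies (1).

### Stable existence and uniqueness

**Lemma 4.3.** *Let $\gamma$ be a morphism with all $r_n=\gamma_n(1)$ nonzero, and let $N_n\to\infty$.*

*(a) If $y\in E_\infty$ satisfies $\tau(y_nx)=O(\tau(r_n))$ for each $x\in K_0(A)$, then $y+[\gamma^{(N)}]$ is the class of a morphism.*

*(b) If $\varphi,\psi$ are morphisms with $[\varphi]=[\psi]$ and $\tau(\varphi_n(1))<\tau(r_n)$ for large $n$, then $\varphi\oplus\gamma^{(N)}\sim\psi\oplus\gamma^{(N)}$.*

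*Proof.* In (b), comparison in $B^G$ lets us assume that $\varphi$ and $\psi$ take values in $rQr$. By Lemma 4.1(b), there is a separable invariant subalgebra $D_0\subset rQr$ containing $\gamma(A)$ with the following property. In case (a), $y$ comes from $KK^G(A,D_0)$. In case (b), $\varphi$ and $\psi$ map into $D_0$ and have the same class there.

Put $D=D_0\otimes M_2\otimes\mathbb K(\ell^2(G))$. Let $\widetilde{\mathbb K}=\mathbb K+\mathbb C1$, with the trivial action. With $\Gamma_0$ as in (Q3), the covariant representation $\Gamma=\Gamma_0\otimes1_{\ell^2(G)}$ takes values in $D\otimes\widetilde{\mathbb K}$.

We claim that $\pi\oplus\Gamma\simeq\Gamma$ through *invariant* unitaries, for every covariant representation $\pi$. Let $U_s$ implement $\pi^\infty\oplus\Gamma_0\simeq\Gamma_0$, as in (Q3). Then the invariant unitaries $\sum_gg(U_s)\otimes e_{gg}$ implement
$$(\pi^\infty\otimes1_{\ell^2(G)})\oplus\Gamma\simeq\Gamma .$$
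Since $\ell^2(G)$ contains the trivial representation, $\pi^\infty\otimes1_{\ell^2(G)}$ is unchanged by adding $\pi$. This proves the claim.

Since $N_n\to\infty$, there is an equivariant homomorphism $j:D\otimes\widetilde{\mathbb K}\to Q$ with
$$j(x\otimes1)=(x_n\otimes1_{N_n})_n,\qquad j(x\otimes e_{il})=(x_n\otimes e_{il})_n .$$
It satisfies $j\Gamma\sim\gamma^{(N)}$. Its restriction to the corner $D_0\subset D\otimes\mathbb K$ given by an invariant vector is equivalent to the inclusion $D_0\subset Q$.

(a) Represent $y$ by a Cuntz pair $(\pi_+,\pi_-)$ of covariant representations on one Hilbert $G$-module. This is possible because the operator of a Kasparov cycle can be averaged over $G$ and then dilated to an invariant unitary.

Let $U_s$ implement $\pi_-\oplus\Gamma\simeq\Gamma$ invariantly, and put $\rho=U_0(\pi_+\oplus\Gamma)U_0^*$. The pairs $(\rho,\,U_s(\pi_-\oplus\Gamma)U_s^*)$ form a homotopy ending at $(\rho,\Gamma)$. So $(\rho,\Gamma)$ is a Cuntz pair representing $y$. In particular $\rho(A)\subset D\otimes\widetilde{\mathbb K}$, and $[j\rho]-[j\Gamma]=y$.

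(b) Apply (Q4), add $\Gamma$, and use the claim to replace $\pi\oplus\Gamma$ by $\Gamma$. Then $\varphi\oplus\Gamma$ and $\psi\oplus\Gamma$ are approximately unitarily equivalent through invariant unitaries in $1+\text{compacts}$. We may regard these as unitaries in $M_2(D\otimes\widetilde{\mathbb K})$.

Applying $j$ shows that $\varphi\oplus\gamma^{(N)}$ and $\psi\oplus\gamma^{(N)}$ are approximately unitarily equivalent through invariant unitaries in a corner of $Q$. Since $A$ is separable, a diagonal sequence argument gives an exact equivalence. ∎

### A large common summand

We use the following orthogonalization. Let $p$ be a projection in a $G$-algebra whose translates are almost orthogonal, and let $h=\sum_gg(p)$. Then $h^{-1/2}ph^{-1/2}$, with the inverse taken on the support of $h$, is a projection close to $p$ whose translates are orthogonal. Indeed, for the row $v=(g(p))_g$, the matrix $v^*v$ is close to $\operatorname{diag}(g(p))$. So the polar part $h^{-1/2}v$ has initial projection $\operatorname{diag}(g(p))$.

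Fix a dense sequence $(a_i)$ in $A$. The tracial Rokhlin property and orthogonalization give almost central projections whose translates are orthogonal and have total trace close to $1$. Apply tracial rank zero in the corners of these projections. This gives finite-dimensional subalgebras $F_m\subset A$, with units $f_m$, such that the translates of $f_m$ are orthogonal and
$$\|[f_m,a]\|\to0,\qquad \operatorname{dist}(f_maf_m,F_m)\to0\qquad(a\in A).$$

Let $L_m:A\to F_m$ be compression by $f_m$ followed by a conditional expectation. These unital completely positive maps are asymptotically multiplicative. Put $h_m=1-\sum_g\alpha_g(f_m)$. We may arrange that $\tau(h_m)<m^{-2}$ and
$$\Big\|a_i-h_ma_ih_m-\sum_g\alpha_gL_m\alpha_g^{-1}(a_i)\Big\|<\frac1m\qquad(i\le m).\tag{6}$$

For a homomorphism $\sigma:F_m\to B$, define the equivariant map
$$I(\sigma)(a)=\sum_g\beta_g\sigma L_m\alpha_g^{-1}(a)\otimes e_{gg}\ \in\ B\otimes\mathbb K(\ell^2(G)).$$
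If $m(n)\to\infty$ and $\sigma_n:F_{m(n)}\to B$ are homomorphisms, then $(I(\sigma_n))_n$ is a morphism. Up to conjugation by invariant partial isometries, $I$ has three properties.

- It preserves direct sums and equivalence. If $v$ conjugates $\sigma$ to $\sigma'$, use $\sum_g\beta_g(v)\otimes e_{gg}$.
- $I(\sigma^{\oplus|G|})=I(\sigma)\otimes1_{\ell^2(G)}$. Use the unitary $\delta_g\otimes\delta_{g'}\mapsto\delta_g\otimes\delta_{gg'}$.
- If the translates of $\sigma(f_m)$ are orthogonal, then $I(\sigma)=\sum_g\beta_g\sigma L_m\alpha_g^{-1}$. Use the row $(\beta_g\sigma(f_m))_g$.

**Lemma 4.4.** *Let $\varphi,\psi$ be morphisms with $\tau(\varphi_n(1))=\tau(\psi_n(1))=\tau_n>0$. Then there are morphisms $\varphi',\psi',\gamma$ and integers $N_n\to\infty$ with*
$$\varphi\sim\varphi'\oplus\gamma^{(N)},\qquad\psi\sim\psi'\oplus\gamma^{(N)},$$
*and $\tau(\varphi_n'(1))<\tau(\gamma_n(1))$ for large $n$.*

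*Proof.* Fix $m\geq2$. Lift $\varphi|_{F_m}$ to homomorphisms $\sigma_{m,n}:F_m\to p_nBp_n$. By orthogonalization and conjugation by unitaries close to the unit, we may assume that the translates of $\sigma_{m,n}(f_m)$ are orthogonal for large $n$. Put $s_{m,n}=p_n-\sum_g\beta_g\sigma_{m,n}(f_m)$. By (6), for large $n$,
$$\Big\|\varphi_n(a_i)-s_{m,n}\varphi_n(a_i)s_{m,n}-\sum_g\beta_g\sigma_{m,n}L_m\alpha_g^{-1}(a_i)\Big\|<\frac1m\qquad(i\le m).$$
By (5), for large $n$ and all minimal projections $q\in F_m$,
$$\tau(\sigma_{m,n}(q))>(1-m^{-2})\,\tau_n\tau(q).$$
Construct $\sigma'_{m,n}$ from $\psi$ in the same way.

Now let $m=m(n)$ tend to infinity so slowly that all these conditions hold for large $n$. Then $(I(\sigma_{m,n}))_n$ is equivalent to a direct summand of $\varphi$, and $(I(\sigma'_{m,n}))_n$ to a direct summand of $\psi$.

By density of the trace range, there are homomorphisms $\nu_n:F_m\to B$ such that, for all minimal projections $q$,
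$$(1-2m^{-2})\,\tau_n\tau(q)<m|G|\,\tau(\nu_n(q))<(1-m^{-2})\,\tau_n\tau(q).$$
By comparison, $\nu_n^{\oplus m|G|}$ is equivalent to a direct summand of both $\sigma_{m,n}$ and $\sigma'_{m,n}$.

Put $\gamma_n=I(\nu_n)$ and $N_n=m(n)$. Then $\gamma^{(N)}$ is a common direct summand of $\varphi$ and $\psi$. The trace of its unit is
$$m|G|\,\tau(\gamma_n(1))>(1-2m^{-2})\,|G|\tau(f_m)\,\tau_n>(1-3m^{-2})\,\tau_n .$$
The complementary summands therefore have trace less than $3m^{-2}\tau_n$. For large $m$ this is less than $\tau(\gamma_n(1))$. ∎

### Proof of Theorem 4.2

*Injectivity.* If $[\varphi]=[\psi]$, then $\tau(\varphi_n(1))=\tau(\psi_n(1))$ for large $n$. Discard the indices where this is zero and apply Lemma 4.4. Then $[\varphi']=[\psi']$, and Lemma 4.3(b) gives $\varphi\sim\psi$.

*Surjectivity.* Let $\kappa\ge0$. We use the zero map where $\kappa_n=0$, so assume that $\tau_n=\tau(\kappa_n[1])>0$ for all $n$. Choose projections $P_1,\dots,P_l$ over $A$ whose classes generate $K_0(A)$.

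Fix one simple summand of each $F_n$. Consider nonzero homomorphisms $\nu_n:F_n\to B$ that factor through it, and put $\gamma_n=I(\nu_n)$. By varying $\nu_n$, the number $s_n=\tau(\gamma_n(1))$ can be chosen from a dense subset of $(0,\infty)$. The ratios
$$\ell_{n,i}=\tau\big(\chi(\gamma_n(P_i))\big)/s_n$$
do not depend on this choice, and they tend to $\tau(P_i)$ by (5). Hence
$$\varepsilon_n=\max_i\big|\tau(\kappa_n[P_i])/\tau_n-\ell_{n,i}\big|\to0 .$$

Choose $N_n\to\infty$ with $N_n\varepsilon_n$ bounded. Then choose $\nu_n$ so that $N_n|G|s_n\le\tau_n\le(N_n|G|+1)s_n$. For $y=\kappa-[\gamma^{(N)}]$ and large $n$,
$$|\tau(y_n[P_i])|=\big|\tau(\kappa_n[P_i])-N_n|G|s_n\ell_{n,i}\big|\le\tau_n\varepsilon_n+s_n\ell_{n,i}=O(s_n).$$
By Lemma 4.3(a), $\kappa$ is the class of a morphism. ∎

### Proof of Theorem B

Let $\iota:A\to Q$ be the constant embedding, so that $[\iota]=1$. By standard perturbation arguments, invariant AC projections represent exactly the projections of
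$$\mathcal C=\big(\iota(1)Q\iota(1)\cap\iota(A)'\big)^G .$$
The relations $\sim_G$ and $\precsim_G$ are Murray–von Neumann equivalence and subequivalence in $\mathcal C$.

Put $\varphi_e=e\,\iota(\cdot)$ and $\kappa(e)=[\varphi_e]$. By Lemma 4.1(a), this class induces the cutdown maps. A partial isometry from $e$ to $f$ conjugates $\varphi_e$ to $\varphi_f$ exactly when it commutes with $\iota(A)$. So part 1 follows from Theorem 4.2.

The invariant is positive and additive on orthogonal sums. So $e\precsim_Gf$ implies $\kappa(e)\le\kappa(f)$, and in particular $0\le\kappa(e)\le1$.

Conversely, suppose $0\le\kappa\le\kappa(f)$. By Theorem 4.2 there are morphisms $\varphi,\psi$ with classes $\kappa$ and $\kappa(f)-\kappa$, and some $v$ implements $\varphi\oplus\psi\sim\varphi_f$. Then $e'=v(\varphi(1)\oplus0)v^*$ is a projection in $\mathcal C$ with $e'\le f$ and $\kappa(e')=\kappa$. Taking $f=1$ proves part 3. Taking $\kappa=\kappa(e)$ and using part 1 proves part 2. ∎

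## 5. Proof of Theorem C

Let $R=R(G)=\mathbb Z[t]/(t^2-1)$. Let $\Sigma=C_0(\mathbb T\setminus\{1\})$, which is $C_0(\mathbb R)$ with the reflection action. Let $\epsilon:\Sigma\to\mathbb C$ be evaluation at the fixed point.

The kernel of $\epsilon$ is $C_0(G\times\mathbb R)$. So $\epsilon$ identifies $K_0^G(\Sigma)$ with $\ker(\dim:R\to\mathbb Z)=\mathbb Z(1-t)$. Let $\eta\in K_0^G(\Sigma)$ be the generator with $\epsilon\eta=1-t$.

By Bott periodicity, $\Sigma\otimes\Sigma=C_0(\mathbb C)$ is $KK^G$-equivalent to $\mathbb C$, and the Bott class restricts to $1-t$ at the origin. Tensoring with $\Sigma$ is therefore invertible, and
$$KK^G(\Sigma,\Sigma)=R,\qquad KK^G(\mathbb C,\Sigma)=\mathbb Z\eta,\qquad KK^G(\Sigma,\mathbb C)=\mathbb Z\epsilon .$$
For the last equality, the group is isomorphic to $KK^G(\mathbb C,\Sigma)$, and $\epsilon$ is a generator because $1-t$ is not a proper integer multiple in $R$.

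Since $C(\mathbb T)$ is $KK^G$-equivalent to $\mathbb C\oplus\Sigma$, Lemma 2.1 gives $KK^G$-equivalences
$$A_\Theta\ \sim\bigoplus_{I\subset\{1,\dots,d\}}\Sigma^{\otimes I}\ \sim\ \bigoplus_{|I|\text{ even}}\mathbb C\ \oplus\bigoplus_{|I|\text{ odd}}\Sigma .$$
Thus $E$ consists of the block matrices
$$\kappa=\begin{pmatrix}\mathbf p(t)&q\epsilon\\ r\eta&\mathbf s(t)\end{pmatrix},$$
with $\mathbf p,\mathbf s$ over $R$ and $q,r$ over $\mathbb Z$. Such a class acts on $K_0(A)$ by $M_0=\mathbf p(1)$ and on $K_1(A)$ by $M_1=\mathbf s(1)$.

Let $x_I\in K_0^G(A)$ be the generator of the $I$-th summand. It is a product of Bott classes, with one extra factor $\eta$ if $|I|$ is odd. We compute its unbounded traces, which on $K_0^G(A)$ are the functionals $\phi_c=2\hat\phi_c$.

The classes $\xi_c$ of Section 3 are defined over $\mathfrak A\rtimes G$, since $(W_cw)^2=1$ there. By (3), these classes and $t$ determine the $\hat\phi_c$. So the equivalence of Lemma 2.1 preserves the $\phi_c$, and we may compute at $\Theta=0$.

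At $\Theta=0$, for a fixed point $z\in\{\pm1\}^d$, the functional $\sum_cz^c\phi_c$ on $C^\infty(\mathbb T^d)$ is evaluation at $z$. On $K_G^0(\mathbb T^d)$ it is therefore the trace of the flip on the fibre over $z$. The restriction of $x_I$ to $z$ is $(1-t)^{\lceil|I|/2\rceil}$ if $z_i=-1$ for all $i\in I$, and is zero otherwise. Hence
$$\sum_cz^c\phi_c(x_I)=2^{\lceil|I|/2\rceil}\prod_{i\in I}\frac{1-z_i}2 .$$
Comparing coefficients gives $\phi_c(x_I)=\mathsf B_{cI}$.

Write $\phi=(\phi_c)_c$. Since $\phi\circ t=-\phi$ and $\epsilon\eta=1-t$, we obtain $\phi\circ\kappa=\mathsf a\,\phi$. Here $\mathsf a$ is given by (2) with $p=\mathbf p(-1)$ and $s=\mathbf s(-1)$. Evaluation at $t=\pm1$ identifies $R$ with the pairs of integers that are congruent modulo $2$. This proves part 2.

The $\phi_c$ are linearly independent on $K_0^G(A)$. So the coefficient matrices of $e$ are the first components of $\kappa(e)$, and they lie in $\mathcal R_d$.

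Conversely, let $\mathsf a_n\in\mathcal R_d$, with diagonal blocks $p_n,s_n$ in (2), and let $0<\lambda<1$. Put $M_{1,n}=s_n$. Since $\tau(2K_0(A))$ is dense in $\mathbb R$, we can choose $M_{0,n}\equiv p_n\pmod2$, column by column, so that $\tau\circ M_{0,n}\to\lambda\tau$. The resulting class satisfies $0\le\kappa\le1$, and Theorem B realizes it. This proves part 1.

For $d=2$, with rows ordered $00,01,10,11$, the columns of $\mathsf B$ are
$$b_\emptyset=(1,0,0,0),\quad b_{12}=\tfrac12(1,-1,-1,1),\quad b_1=(1,0,-1,0),\quad b_2=(1,-1,0,0).$$
They form a basis of $D_4^*$, and $2b_\emptyset,2b_{12},b_1,b_2$ form a basis of $D_4$. So (2) says exactly that $\mathsf a$ maps each lattice into itself. ∎

## 6. Proof of Theorem D

Let $A=A_\theta$, $G=\mathbb Z_k$ and $R=R(G)=\mathbb Z[t]/(t^k-1)$. The dual action on $L=K_0^G(A)$ is multiplication by characters. So the endomorphisms commuting with $t$ are the $R$-linear ones, and $E$ acts by such endomorphisms.

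**Lemma 6.1.** *The map $E\to\operatorname{End}_RL$ is surjective. The target has rank $20,22,21,18$ for $k=2,3,4,6$ respectively.*

*Proof.* By Lemma 2.1 we may replace $A$ by $C(\mathbb C/\Lambda)$, with $G$ acting by roots of unity. Here $\Lambda$ is the square lattice for $k=2,4$ and the hexagonal lattice for $k=3,6$.

Let $\Delta$ be the open Voronoi cell of $0$, and let the graph $X_1$ be its complement in the torus. The Dolbeault class of the torus restricts to the Bott equivalence $C_0(\Delta)\sim\mathbb C$. So the inclusion of $C_0(\Delta)$ splits in $KK^G$, and $A\sim\mathbb C\oplus C(X_1)$.

We now decompose $A$ into copies of $\mathbb C$ and of an algebra $Y$. In each case a class $\epsilon\in KK^G(Y,\mathbb C)$ maps $K_0^G(Y)$ isomorphically onto an ideal $hR$, where $h$ divides $t^k-1$.

- **$k=2$.** By Section 5, $A\sim\mathbb C^2\oplus Y^2$ with $Y=\Sigma$ and $h=1-t$.

- **$k=3$.** The graph has two fixed vertices and three freely permuted edges. Let $Y$ be the ideal of functions vanishing at one vertex, and let $\epsilon$ be evaluation at the other. Then $A\sim\mathbb C^2\oplus Y$. As for $\Sigma$, the class $\epsilon$ identifies $K_0^G(Y)$ with $\ker(\dim)$. So $h=1-t$.

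- **$k=4$.** The graph is a wedge of two circles with a fixed vertex. So $A\sim\mathbb C^2\oplus Y$ with $Y=\operatorname{Ind}_{\mathbb Z_2}^G\Sigma$. Evaluation followed by induction sends a generator of $K_0^G(Y)=\mathbb Z$ to $h=1-t+t^2-t^3$. Since $th=-h$, we have $\mathbb Zh=hR$.

- **$k=6$.** Take $Y=C(X_1)$, so that $A\sim\mathbb C\oplus Y$. The vertices form an orbit $G/\mathbb Z_3$, the edge midpoints form an orbit $G/\mathbb Z_2$, and the rest is $G\times(0,1)$. Hence
$$K_0^G(Y)=\{(u,v)\in R(\mathbb Z_3)\oplus R(\mathbb Z_2):\dim u=\dim v\}.$$
In $\mathbb Z[t]$ we have $(t^3-1,\,t^2-1)=(t-1)$. So this module is $R/((t^3-1)(t+1))$, generated by $(1,1)$. Restriction to the two orbits and induction give a class $\epsilon$ acting by $(u,v)\mapsto\operatorname{Ind}v-t\operatorname{Ind}u$. It sends $(1,1)$ to $h=1-t+t^2$. Since $h\,(t^3-1)(t+1)=t^6-1$, it is an isomorphism onto $hR$.

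Every $R$-linear map out of $K_0^G(\mathbb C)=R$ comes from $KK^G$. Every endomorphism of the cyclic module $hR$ is multiplication by an element of $R$, so it also comes from $KK^G$.

Finally, write $hh'=t^k-1$. An $R$-linear map $hR\to R$ sends $h$ into the annihilator of $h'$, which is $hR$. Such a map is thus induced by an $R$-multiple of $\epsilon$. This proves surjectivity.

The decompositions show that the eigenvalues of $t$ on $L\otimes\mathbb C$ have multiplicities $(2,4)$, $(2,3,3)$, $(2,2,2,3)$ and $(1,1,2,2,2,2)$. The stated ranks are the sums of their squares. ∎

By (Q1), the algebra $A^G$ with the trivial group satisfies (H), and $KK(A^G,A^G)=\operatorname{End}L$. Also $L_+=\{0\}\cup\{x:\tau(x)>0\}$.

**Lemma 6.2.** *A sequence $S=(S_n)$ in $\operatorname{End}L$ satisfies $S\ge0$ if and only if each $x\in L_+$ satisfies $S_nx\ge0$ for large $n$.*

*Proof.* Necessity follows from (1). For sufficiency, choose generators $x_i$ of $L$ with $0\le x_i\le[1]$. For large $n$ we have $0\le S_nx_i\le S_n[1]$. So $S_n\ne0$ forces $\tau(S_n[1])>0$.

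Let $a,a',b$ be integers with $b>0$ and $a/b<\tau(x)<a'/b$. Applying the hypothesis to $bx-a[1]$ and $a'[1]-bx$ shows that the ratio in (1) eventually lies in $[a/b,a'/b]$. ∎

We need one further observation. The trace identifies $K_0(A)$ with $\mathbb Z+\mathbb Z\theta$, so $G$ acts trivially on $K_0(A)$. By transfer, the image of $L\to K_0(A)$ contains $kK_0(A)$. By the UCT and transfer, for each $M\in\operatorname{End}K_0(A)$ the map $kM$ is induced by an element of $E$. Density of the trace range and Theorem B then give an invariant AC projection $e^0$ with $\tau\circ\kappa(e^0)_n\to\frac12\tau$.

*Proof of part 1.* The first assertion is Theorem B(3) for $A^G$, combined with Lemma 6.2. The cutdown maps of an invariant AC projection of $A$ come from $E$, so they commute with $t$.

Conversely, let $(T_n)$ be admissible and $R$-linear. By Lemma 6.1, lift $T_n$ to $\kappa_n\in E$, lifting $0$ to $0$ and $1$ to $1$. Condition (1) can be tested on the image of $L$ in $K_0(A)$, which has finite index. So $0\le\kappa\le1$, and Theorem B realizes $\kappa$.

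*Proof of part 2.* The criterion follows from part 1 and Theorem B(1) for $A^G$.

For an example, take a nonzero homomorphism $\ell:L\to\mathbb Z$ that factors through $K_0(A)$, and put
$$S(x)=\ell(x)\,(1-t)[1].$$
Then $\tau\circ S=0$ and $St=S$. For a generator $g$ of $G$, the functional $\hat\phi_0$ of Section 3 takes the value $(1-\zeta)^2/k\neq0$ on $(1-t)^2[1]$. Hence $tS\ne S$.

The sequence $T_n=T_n^{e^0}+S$ is admissible, because $\tau\circ T_n\to\frac12\tau$. By part 1 it is the cutdown sequence of an AC projection of the orbifold. It does not commute with $t$.

*Proof of part 3.* The criterion is Theorem B(2) for $A^G$, combined with Lemma 6.2.

Given $P_1,\dots,P_m$, choose a rational number $p/q$, with $q>0$, so close to $\theta$ that $\ell(a+b\theta)=qa+pb$ is positive on each $[P_j]\in K_0(A)$. Choose $z_n\in K_0(A)$ with $0<\tau(z_n)\to0$. Choose $\delta_n\in E$ acting on $K_0(A)$ by $x\mapsto k\ell(x)z_n$.

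Let $e=e^0$. Since $\tau\circ(\kappa(e)_n+\delta_n)\to\frac12\tau$, there is an invariant AC projection $f$ with $\kappa(f)=\kappa(e)+\delta$. For $x\in L$ and large $n$,
$$\tau(T_n^fx)-\tau(T_n^ex)=k\,\ell(x)\,\tau(z_n).$$
This is positive for $x=[P_j]$. Since $\ell$ is not proportional to $\tau$, some $x\in L$ has $\tau(x)>0>\ell(x)$. The criterion fails for that $x$.

*Proof of part 4.* The torus $\mathbb T^2$ has an invariant complex structure. So Lemma 2.1 and Poincaré duality give
$$E\cong K_G^0(\mathbb T^4)=K_0\big(C^*(\mathbb Z^4\rtimes G)\big).$$
Langer and Lück [LL] proved that this K-group is finitely generated and free whenever the cyclic group acts freely on the nonzero lattice vectors, as it does here.

We compute the rank by (Q2). The identity element contributes $\dim H^{\mathrm{even}}(\mathbb T^4;\mathbb C)^G$, which is $8$ for $k=2$ and $6$ otherwise. Every other element contributes the number of $G$-orbits in its finite fixed set. For $k=2,3,4,6$ the totals are
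$$8+16,\qquad 6+9+9,\qquad 6+4+10+4,\qquad 6+1+5+6+5+1 .$$
Each equals $24$. Lemma 6.1 now gives the ranks of the kernels.

Elements of the kernel act as zero on $K_0(A)$. So adding to $\kappa(e)$ any sequence of kernel elements supported on $\{n:e_n\neq0,1\}$ preserves $0\le\kappa\le1$. By Theorem B, this gives uncountably many $\sim_G$-classes with the same cutdown maps. ∎
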